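\documentclass[10pt]{amsart}

\usepackage{enumerate}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\def\RR{{\mathbb{R}}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\PGL}{\operatorname{PGL}}

\begin{document}

\title[Light cone preservers on spin factors]{Light cone preservers on a spin factor of arbitrary dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Let $\phi$ be a map from a Minkowski space of dimension at least four, possibly infinite, into another Minkowski space, and suppose that $\phi$ sends lightlike separated points to lightlike separated or equal points. We prove that $\phi$ is an affine similarity unless it maps the complement of a point into a light cone, or the complement of a null line into a null line. Neither injectivity, surjectivity nor continuity is assumed. This optimal form of the fundamental theorem of chronogeometry was known, by a theorem of Mori and \v{S}emrl, for self-maps of the four-dimensional space. In dimension three we show that the same conclusion holds for Borel maps and fails in general.
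\end{abstract}

\maketitle
\thispagestyle{empty}

\section{Introduction}

The \emph{fundamental theorem of chronogeometry}, due to A.D. Alexandrov, says that Minkowski space is determined by its light rays: in dimension at least three, a bijection preserving lightlike separation in both directions is a Lorentz transformation followed by a dilation and a translation (see \cite{Al67}, and \cite{Ze64} for the causal version). Many variants are known, among them local and dimension-free ones (cf. \cite{Benz,Lester,PoRa81}). They rely on some assumption of injectivity or surjectivity. It is natural to ask what remains of the theorem when one only knows that light rays are mapped into light rays.\smallskip

Let $H$ be a non-zero real Hilbert space. The \emph{Minkowski space} over $H$ is $M=\RR e\oplus H$, with the forms
$$\langle se+a,te+b\rangle=(a|b)-st,\qquad q(x)=\langle x,x\rangle .$$
It is the self-adjoint part of a spin factor with unit $e$, and $q$ vanishes exactly on its non-invertible elements. Two points are \emph{coherent} ($x\sim y$ in short) if $q(x-y)=0$. The \emph{light cone} of $x$ is $K(x)=\{y:y\sim x\}$. A \emph{null vector} is a vector $v\neq0$ with $q(v)=0$, and the sets $x+\RR v$ with $v$ null are the \emph{null lines}.

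Let $M'$ be the Minkowski space over a second Hilbert space $H'$. A map $\phi:M\to M'$ is a \emph{coherency preserver} if
$$x\sim y\quad\Longrightarrow\quad\phi(x)\sim\phi(y).$$
It is a \emph{similarity} if $\phi(x)=Lx+b$, where $L$ is linear and $q(Lx)=\lambda q(x)$ for a constant $\lambda>0$. We call a coherency preserver \emph{degenerate} if one of the following holds:
\begin{enumerate}[$(D1)$]
\item There are $r\in M$ and $p\in M'$ with $\phi(M\setminus\{r\})\subset K(p)$;
\item There are null lines $\ell\subset M$ and $\ell'\subset M'$ with $\phi(M\setminus\ell)\subset\ell'$.
\end{enumerate}

The closest earlier result is due to M. Mori and P. \v{S}emrl \cite{MoSe}. They proved that every coherency preserver of the four-dimensional Minkowski space into itself is a similarity or is degenerate, and the two degenerate types above are theirs. They work in the model of hermitian $2\times2$ matrices, which is special to dimension four. As far as we know, the problem has remained open in all higher dimensions and in dimension three. Our main result is the following.

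\begin{theorem}\label{t main}
Let $M$ and $M'$ be Minkowski spaces, of finite or infinite dimension, with $\dim M\geq4$. Then every coherency preserver $\phi:M\to M'$ is either a similarity or degenerate.
\end{theorem}

The dimension of $M'$ is unrestricted, so the statement goes beyond \cite{MoSe} even when $\dim M=4$. The range of a degenerate map lies in the union of a light cone and a null line, which gives a simple criterion.

\begin{corollary}\label{c range}
Let $\dim M\geq4$. A coherency preserver $\phi:M\to M'$ whose range is not contained in the union of a light cone and a null line is a similarity.
\end{corollary}

In dimension two nothing of this kind is true, since the two light-cone coordinates can be transformed by arbitrary functions. In dimension three the answer depends on measurability. A map is \emph{Baire measurable} if preimages of Borel sets have the Baire property. All Borel maps are of this kind.

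\begin{theorem}\label{t three}
Let $\dim M=3$.
\begin{enumerate}[$(a)$]
\item Every Baire measurable coherency preserver of $M$ into a Minkowski space is either a similarity or degenerate.
\item There is a coherency preserver $M\to M$ which takes four values and is not degenerate.
\end{enumerate}
\end{theorem}

Before describing the proof, we note that the problem was suggested by the way in which O.F.K. Kalenda and A.M. Peralta \cite{KaPe} carried an argument of Mori and Ozawa \cite{MoOz} on Tingley's problem from $2\times2$ matrices to all spin factors. They observed that the norm-one elements at distance two from both $e$ and $-e$ form the unit sphere of the Hilbert space $H$. They then located the image of a point by intersecting spheres in $H$, which can be done in any dimension (cf. \cite[Proposition 3.3, Lemma 3.4 and Proposition 3.9]{KaPe}). The same sphere appears here, because
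$$K(e)\cap K(-e)=\{u\in H:\|u\|=1\}.$$
More generally, the common neighbours of two non-coherent points are parametrized by an open dense subset of this sphere, and a third point cuts out a hyperplane section. When $\dim H\ge3$, two such sections which cross still meet after a small perturbation. This stability takes the place of the missing continuity of $\phi$.

In Section~\ref{sec:partitions} we use it to classify the coherency preservers onto the vertices of a null quadrilateral (Proposition~\ref{p four}). An arbitrary preserver is then tested by composing it with maps of $M'$ onto such a quadrilateral; these are variants of Tits' retractions of a building onto an apartment. The outcome is Proposition~\ref{p dichotomy}: a non-degenerate preserver is injective and preserves coherence in both directions. Proposition~\ref{p final} shows that such a map is a similarity. These two propositions prove Theorems~\ref{t main} and~\ref{t three}$(a)$, while Theorem~\ref{t three}$(b)$ is Proposition~\ref{p example}.

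No theorem from \cite{KaPe} or \cite{MoSe} is used, so we also obtain a short proof of the four-dimensional case. We do not treat maps defined on proper open subsets or on the conformal compactification, for which \cite{MoSe} contains further results in dimension four.

\section{Spin factors and light cones}\label{sec:cones}

From now on $\dim M\geq3$, and $M$ carries the Hilbert space topology of $\RR\oplus H$. Every null vector is a multiple of exactly one element of the \emph{sphere of directions}
$$\Sigma=\{e+u:u\in H,\ \|u\|=1\}.$$
Since $\langle e+u,e+w\rangle=(u|w)-1$, two orthogonal null vectors are proportional. Hence three pairwise coherent points lie on a null line. The following consequences hold in $M$ and in $M'$, and will be used without comment:
\begin{itemize}
\item a set of pairwise coherent points is contained in a null line;
\item a point outside a null line is coherent with at most one point of that line;
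\item a coherency preserver maps each null line into a null line.
\end{itemize}

If $v$ is null, then $q(y-x-tv)=q(y-x)-2t\langle v,y-x\rangle$. Thus, whenever $\langle v,y-x\rangle\neq0$, the line $x+\RR v$ meets $K(y)$ in the single point
\begin{equation}\label{eq projection}
x+\frac{q(y-x)}{2\langle v,y-x\rangle}\,v .
\end{equation}

The closed linear hyperplanes of $M$ are the sets $h^\perp$ with $h\ne0$. Each of them meets $\Sigma$ in a closed nowhere dense set, and $v^\perp\cap\Sigma=\{v\}$ for $v\in\Sigma$. We say that \emph{almost every} null line through $x$ has a certain property if the directions of the exceptional lines lie in finitely many closed linear hyperplanes. In that case infinitely many lines have the property.

A subset of $M$ is \emph{thin} if it is covered by finitely many closed affine hyperplanes. Null lines are thin, and so is the union of the exceptional lines in any statement about almost every null line through a point. If $E$ is thin and $x\in M$, then almost every null line through $x$ meets $E$ in a finite set.

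\begin{lemma}\label{l perspectivity}
Let $x\not\sim y$. If a family $\mathcal L$ consists of almost every null line through $x$, then almost every null line through $y$ meets a member of $\mathcal L$. Moreover, distinct points of $K(x)\cap K(y)$ are not coherent.
\end{lemma}

\begin{proof}
Put $w=y-x$ and $Rv=v-2\langle v,w\rangle w/q(w)$. Then $R$ is a continuous linear involution which preserves $q$. If $v$ is null and $\langle v,w\rangle\neq0$, the point \eqref{eq projection} lies on $y+\RR\,Rv$. This proves the first assertion. If two distinct points of $K(x)\cap K(y)$ were coherent, both $x$ and $y$ would lie on the null line joining them.
\end{proof}

For sets $B,D\subset M$ we write $B\not\sim D$ when no point of $B$ is coherent with a point of $D$. We shall also need the \emph{inversion}
$$\iota(x)=x/q(x),$$
which is an involutive homeomorphism of $M\setminus K(0)$.

\begin{lemma}\label{l connected}
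Suppose that $M=E\cup B\cup D$, where $E$ is thin and $B\not\sim D$. Then $B$ or $D$ is empty.
\end{lemma}

\begin{proof}
Assume both are non-empty. After a translation, $0\in B$. Cover $E$ by hyperplanes $\{x:\langle x,h_j\rangle=\gamma_j\}$, $1\le j\le k$, with $h_j\neq0$. Let $d\in D$. The set $K(0)\cap K(d)$ misses $B$ and $D$, so it lies in $E$. By \eqref{eq projection}, each $v\in\Sigma\setminus d^\perp$ satisfies
$$\langle v,\,h_j-2\gamma_j\,\iota(d)\rangle=0$$
for some $j$. Finitely many hyperplanes cannot cover $\Sigma$, and hence $h_j=2\gamma_j\iota(d)$ for some $j$. It follows that $D$ is finite. On the other hand, a null line through $d$ lies in $E\cup D$, and almost every such line meets $E$ in a finite set. So $D$ is infinite, a contradiction.
\end{proof}

\section{Partitions of a spin factor and applications to non-degenerate maps}\label{sec:partitions}

A partition $(A,B,C,D)$ of $M$ will be called \emph{admissible} if
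$$A\not\sim C\qquad\hbox{and}\qquad B\not\sim D,$$
and if, in the case $\dim M=3$, the four sets have the Baire property. Note that a point coherent with a point of $A$ and with a point of $C$ belongs to $B\cup D$, and that no null line meets both $B$ and $D$.

Given a non-empty open set $U$, we say that a set is \emph{large in $U$} if it is dense in $U$ (when $\dim M\geq4$) or comeagre in $U$ (when $\dim M=3$). One member of every admissible partition is large in some $U$. The next lemma is the core of the paper.

\begin{lemma}\label{l key}
Let $(A,B,C,D)$ be admissible, with $A$ large in $U$, and let $c,c'$ be distinct points of $C$. Then either every null line through $c$ which misses $c'$ meets $B$, or every such line meets $D$.
\end{lemma}

\begin{proof}
We may assume that $c=0$ and, after shrinking $U$, that $U\cap K(0)=\emptyset$. By \eqref{eq projection}, for $v$ null, $t\neq0$ and $x\notin K(0)$ we have
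\begin{equation}\label{eq inversion}
tv\sim x\quad\Longleftrightarrow\quad\langle v,\iota(x)\rangle=\frac1{2t}.
\end{equation}
Suppose that $a\in A$, $b\in B\setminus K(0)$ and $\langle v,\iota(a)\rangle=\langle v,\iota(b)\rangle\neq0$. Then $\RR v$ contains a point coherent with $a$, $b$ and $c$, and such a point must belong to $B$. The same reasoning applies to $D$. Therefore, for $a\in A$ and $y\in(B\cup D)\setminus K(0)$,
\begin{equation}\label{eq section}
\langle v,\iota(a)\rangle=\langle v,\iota(y)\rangle\neq0\quad\Longrightarrow\quad\RR v\hbox{ meets the class containing }y .
\end{equation}

For $y\notin K(0)$ set
$$\Omega_y=\{v\in\Sigma:\ \langle v,\iota(x)\rangle=\langle v,\iota(y)\rangle\neq0\hbox{ for some }x\in U\}.$$
This set is open in $\Sigma$, because $\iota(U)$ is open. Let $\Omega_B$ and $\Omega_D$ be the unions of the sets $\Omega_y$ over $y\in B\setminus K(0)$ and over $y\in D\setminus K(0)$, respectively.\smallskip

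\emph{Step 1: $\Omega_B\cap\Omega_D=\emptyset$.} Assume that $v_0\in\Omega_b\cap\Omega_d$, with $b\in B$ and $d\in D$.

Suppose first that $\dim M\geq4$. The sets $\iota(U)-\iota(b)$ and $\iota(U)-\iota(d)$ meet $v_0^\perp$ in non-empty relatively open sets. Since $\dim v_0^\perp\geq3$, we can pick $m_0$ in the first intersection and $m_0'$ in the second so that $v_0,m_0,m_0'$ are linearly independent. The map
$$v\mapsto\big(q(v),\langle v,m_0\rangle,\langle v,m_0'\rangle\big)$$
vanishes at $v_0$, and its derivative there is onto $\RR^3$. By the implicit function theorem, for all $(m,m')$ close to $(m_0,m_0')$ there is a null vector $v$ close to $v_0$ and orthogonal to $m$ and $m'$. As $A$ is dense in $U$, we may take $m=\iota(a)-\iota(b)$ and $m'=\iota(a')-\iota(d)$ with $a,a'\in A$. The numbers $\langle v,\iota(b)\rangle$ and $\langle v,\iota(d)\rangle$ are still non-zero. By \eqref{eq section}, the line $\RR v$ meets both $B$ and $D$, which is impossible.

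Suppose now that $\dim M=3$. Write $v_\theta=e+(\cos\theta,\sin\theta)$ and $n_\theta=(-\sin\theta,\cos\theta)$, so that $v_\theta$ and $n_\theta$ span $v_\theta^\perp$. The map
$$(\theta,\rho,\sigma)\mapsto\iota(b)+\rho n_\theta+\sigma v_\theta$$
is a local diffeomorphism on $\{\rho\neq0\}$. Hence, within this set, the preimage of $\iota(A\cap U)$ is comeagre in the preimage of $\iota(U)$. By the Kuratowski--Ulam theorem, for comeagre many $v\in\Omega_b$ the plane $\iota(b)+v^\perp$ meets $\iota(A)$, and then $\RR v$ meets $B$ by \eqref{eq section}. Likewise $\RR v$ meets $D$ for comeagre many $v\in\Omega_d$. Since $\Omega_b\cap\Omega_d$ is open and non-empty, we reach the same contradiction.\smallskip

\emph{Step 2: if $v\in\Sigma$ and $c'\notin\RR v$, then either $\RR v$ meets $B$ and $v\in\Omega_B$, or $\RR v$ meets $D$ and $v\in\Omega_D$.} For $x\notin v^\perp$ let $s(x)=q(x)v/(2\langle v,x\rangle)$ be the point of $\RR v$ coherent with $x$. Consider the conditions
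\begin{equation}\label{eq generic}
\langle v,x\rangle\neq0,\qquad q(c'-s(x))\neq0,\qquad\langle x-s(x),c'-s(x)\rangle\neq0 .
\end{equation}
They hold for $x=tv+w$, where $t$ is chosen with $tv\not\sim c'$ and $w$ is a null vector orthogonal to neither $v$ nor $c'-tv$; indeed, $s(x)=tv$ for this $x$. After clearing denominators, \eqref{eq generic} says that a continuous polynomial does not vanish at $x$. So it holds on a dense open set, and in particular at some $a\in A\cap U$.

Put $s=s(a)$. It is coherent with $a$ and $c$, hence $s\in B\cup D$; in particular $s\neq 0$ and $s\ne a$. By \eqref{eq generic}, the null line through $a$ and $s$ contains a point $s'\neq s$ coherent with $c'$. Then $s'\in B\cup D$ too, and $s,s'$ are in the same class because they are coherent. This line does not contain $0$, so $s$ is its only point in $K(0)$, and $s'\notin K(0)$. Both $a$ and $s'$ are coherent with $s\in\RR v$. Thus \eqref{eq inversion} gives $\langle v,\iota(a)\rangle=\langle v,\iota(s')\rangle\neq0$, that is, $v\in\Omega_{s'}$. Step 2 is proved.\smallskip

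The set $\{v\in\Sigma:c'\notin\RR v\}$ is $\Sigma$ with at most one point removed, so it is connected. It is covered by the disjoint open sets $\Omega_B$ and $\Omega_D$, and hence lies in one of them. The lemma now follows from Step 2.
\end{proof}

\begin{proposition}\label{p four}
Let $(A,B,C,D)$ be an admissible partition of $M$ into non-empty sets. Then either one of the four sets is a singleton, or the union of one of $A,C$ with one of $B,D$ is contained in a null line.
\end{proposition}

\begin{proof}
By symmetry we may suppose that $A$ is large in some open set. Assume that $C$ contains distinct points $c$ and $c'$. By Lemma~\ref{l key}, after interchanging $B$ and $D$ if necessary, every null line through $c$ which misses $c'$ meets $B$, and therefore misses $D$.

We claim that $D\subset K(c)$. Otherwise take $d\in D$ with $d\not\sim c$. By Lemma~\ref{l perspectivity} there are non-coherent points $c_1,c_2\in K(c)\cap K(d)$ lying on null lines through $c$ which miss $c'$. They are not in $D$. They are not in $A$ or $B$ either, being coherent with $c$ and $d$. So $c_1,c_2\in C$. By Lemma~\ref{l key} for the pair $c_1,c_2$, either all null lines through $c_1$ meet $B$ or all of them meet $D$. But the line through $c_1$ and $d$ misses $B$, and the line through $c_1$ and $c$ misses $D$. The claim follows.

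Consequently each point of $D$ lies on a null line through $c$, and this line must contain $c'$. Thus $c$ and $c'$ lie on a null line $\ell\supset D$. Finally, let $c''\in C\setminus\{c\}$. Infinitely many null lines through $c$ miss $D$, so Lemma~\ref{l key} for the pair $c,c''$ shows that all null lines through $c$ which miss $c''$ meet $B$. Since $\ell$ meets $D$, it contains $c''$. Hence $C\cup D\subset\ell$.
\end{proof}

In dimension three the Baire property cannot be dropped. The example is modelled on the $2$-adic colouring of the plane used by Monsky \cite{Mon} (see also \cite{HaSt}).

\begin{proposition}\label{p example}
If $\dim M=3$, there is a non-degenerate coherency preserver $M\to M$ with exactly four values.
\end{proposition}

\begin{proof}
Identify $M$ with the real symmetric matrices $X=\left(\begin{smallmatrix}x&y\\y&z\end{smallmatrix}\right)$, so that $q=-\det$. Writing $\delta=xz-y^2$, we have
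\begin{equation}\label{eq det}
\det(X-X')=\delta+\delta'-xz'-zx'+2yy' .
\end{equation}
Let $|\cdot|$ be a non-archimedean absolute value on $\RR$ extending the $2$-adic one of $\mathbb Q$, and let $N$ be the maximum of the list $1,|x|,|z|,|\delta|$. Put $X$ in $C$, $B$, $D$ or $A$ according as this maximum is first attained in the first, second, third or fourth place. From $y^2=xz-\delta$ we get $|y|\leq N$, with strict inequality on $A\cup D$.

If $X\in A$ and $X'\in C$, the term $\delta$ in \eqref{eq det} has absolute value $N$, and all other terms are smaller. If $X\in D$ and $X'\in B$, the term $zx'$ has absolute value $NN'$, and all other terms are smaller. Hence $A\not\sim C$ and $B\not\sim D$. The map $\phi$ sending $C,B,A,D$ to $0,\diag(1,0),I,\diag(0,1)$, respectively, is therefore a coherency preserver.

Each class contains two non-coherent points:
$$0,I\in C,\quad\diag(\tfrac12,0),\diag(\tfrac14,1)\in B,\quad\tfrac12I,\tfrac14I\in A,\quad\diag(0,\tfrac12),\diag(1,\tfrac14)\in D.$$
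So $\phi$ takes all four values on the complement of any null line. These values do not lie in one light cone, because
$$\det X-\det(X-\diag(1,0))-\det(X-\diag(0,1))+\det(X-I)=1$$
for every $X$. Thus $\phi$ is not degenerate.
\end{proof}

For the rest of this section $\phi:M\to M'$ is a coherency preserver, assumed Baire measurable if $\dim M=3$. Given $p\in M'$ and a finite family $\mathcal F$ of null lines through $p$, with union $F$, put
\begin{equation}\label{eq partition}
\begin{aligned}
A&=\phi^{-1}(p),&\qquad B&=\phi^{-1}(F\setminus\{p\}),\\
C&=\phi^{-1}(M'\setminus K(p)),&D&=\phi^{-1}(K(p)\setminus F).
\end{aligned}
\end{equation}
We always take $\mathcal F\neq\emptyset$. Points other than $p$ on different null lines through $p$ are not coherent, so this partition is admissible. Proposition~\ref{p four} yields the following.

\begin{corollary}\label{c test}
If neither of the sets $B,D$ in \eqref{eq partition} is contained in a null line, then $A$ or $C$ has at most one point.
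\end{corollary}

Our next aim is to see that thin exceptional sets can be reduced to a point or a line. Fix a null line $\ell'\subset M'$. A point $y\in M$ with $\phi(y)\notin\ell'$ will be called \emph{anchored} (to $\ell'$) if almost every null line through $y$ meets $\phi^{-1}(\ell')$. In this case $\phi(y)$ is coherent with a unique point $z(y)\in\ell'$. Almost every null line through $y$ contains a point of $\phi^{-1}(z(y))$, and so is mapped into $K(z(y))$.

\begin{lemma}\label{l anchored}
If $y_1,y_2$ are anchored and $z(y_1)\neq z(y_2)$, then $y_1\sim y_2$.
\end{lemma}

\begin{proof}
Otherwise Lemma~\ref{l perspectivity} gives $s\in K(y_1)\cap K(y_2)$ such that, for $i=1,2$, the line through $y_i$ and $s$ is mapped into $K(z(y_i))$. Then $\phi(s)$ is coherent with two points of $\ell'$, hence $\phi(s)\in\ell'$. Since $\phi(s)\sim\phi(y_i)$, we obtain $z(y_1)=\phi(s)=z(y_2)$.
\end{proof}

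\begin{lemma}\label{l line}
If $\ell'\subset M'$ is a null line and $Y=\phi^{-1}(M'\setminus\ell')$ is thin, then $\phi$ is degenerate.
\end{lemma}

\begin{proof}
All points of $Y$ are anchored. If $z$ is constant on $Y$ with at most one point removed, then $(D1)$ holds, because $\ell'$ lies in the light cone of each of its points. Assume that this is not the case. We show that $Y$ lies in a null line, which gives $(D2)$. By Lemma~\ref{l anchored}, points in different level sets of $z$ are coherent.

Suppose there are at least three level sets. Two points of the same level set both lie on the null line joining a point of a second level set to a point of a third one. So all points of $Y$ are pairwise coherent.

Otherwise there are two level sets $Y_1,Y_2$, each with at least two points. Let $\ell$ be the null line through some $y_1\in Y_1$ and $y_2\in Y_2$. If a point of $\ell$ were mapped into $\ell'$, its image would equal both $z(y_1)$ and $z(y_2)$. Hence $\ell\subset Y$, and $\ell$ contains two points of one level set, say of $Y_1$. Every point of $Y_2$ is coherent with both of them, so $Y_2\subset\ell$. As $Y_2$ has two points, the same argument gives $Y_1\subset\ell$.
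\end{proof}

\begin{lemma}\label{l cone}
If $p\in M'$ and $C=\phi^{-1}(M'\setminus K(p))$ is thin, then $\phi$ is degenerate.
\end{lemma}

\begin{proof}
We may assume that $C$ has at least two points. The set $R=\phi^{-1}(K(p)\setminus\{p\})$ is the disjoint union of the sets $R_m=\phi^{-1}(m\setminus\{p\})$, where $m$ runs over the null lines through $p$. If $R\setminus R_m$ is thin for some $m$, then so is $\phi^{-1}(M'\setminus m)=C\cup(R\setminus R_m)$, and Lemma~\ref{l line} applies.

Assume that no $R\setminus R_m$ is thin. If some $R_m$ is not contained in a null line, take $\mathcal F=\{m\}$. If every $R_m$ is contained in a null line, choose two non-coherent points of $R$, say in $R_m$ and $R_{m'}$, and take $\mathcal F=\{m,m'\}$. In both cases the set $B$ in \eqref{eq partition} is not contained in a null line, and $D$ is not thin. By Corollary~\ref{c test}, $A$ has at most one point. Then $A\cup C$ is thin while $B$ and $D$ are non-empty, contrary to Lemma~\ref{l connected}.
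\end{proof}

\begin{proposition}\label{p dichotomy}
Let $\phi:M\to M'$ be a non-degenerate coherency preserver, Baire measurable if $\dim M=3$. Then $\phi$ is injective, and $\phi(x)\sim\phi(y)$ implies $x\sim y$.
\end{proposition}

\begin{proof}
First, $\phi$ is not constant on any null line $x+\RR v$. Indeed, if $p$ were the constant value, then by \eqref{eq projection} every point outside the hyperplane $x+v^\perp$ would be mapped into $K(p)$, and Lemma~\ref{l cone} would apply.\smallskip

{\sc Claim.} There are no $x\in M$ and null line $\ell'\subset M'$ such that almost every null line through $x$ is mapped into $\ell'$.\smallskip

Suppose there are, and let $Y=\phi^{-1}(M'\setminus\ell')$. The set $Y\cap K(x)$ is thin, since it lies on the exceptional lines through $x$. By Lemma~\ref{l line}, $Y$ is not thin, so we can fix $y\in Y\setminus K(x)$. By Lemma~\ref{l perspectivity}, all points of $Y\setminus K(x)$ are anchored. Put $p=z(y)$, and let $w$ be any point with $\phi(w)\notin K(p)$. Then $w\in Y$. If $w\notin K(x)$, then $z(w)\neq p$, so $w\sim y$ by Lemma~\ref{l anchored}, and $w$ lies on one of the exceptional lines through $y$ which are not mapped into $K(p)$. Thus $\phi^{-1}(M'\setminus K(p))$ is thin. This contradicts Lemma~\ref{l cone} and proves the claim.\smallskip

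Now fix $x\in M$ and put $p=\phi(x)$. Each null line through $x$ is mapped into a unique null line through $p$. If two lines through $x$ are mapped into the same line $m$, let $\mathcal F=\{m\}$. Otherwise let $\mathcal F$ consist of the lines corresponding to any two lines through $x$. In either case, by the claim, at least two null lines through $x$ correspond to members of $\mathcal F$ and at least two do not. Since $\phi$ is constant on none of them, each of the sets $B,D$ in \eqref{eq partition} contains points other than $x$ on two different null lines through $x$. So neither set lies in a null line. The set $C$ has at least two points, because $(D1)$ fails. Corollary~\ref{c test} now gives $\phi^{-1}(p)=\{x\}$. Hence $\phi$ is injective.

Finally, suppose that $x\not\sim y$ and that the distinct points $\phi(x),\phi(y)$ lie on a null line $\ell'$. Then $K(x)\cap K(y)$ is mapped into $\ell'$. Almost every null line through $x$ meets this set, hence has two points with distinct images in $\ell'$, and is therefore mapped into $\ell'$. This contradicts the claim.
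\end{proof}

\section{Transferring projectivities and the final step}\label{sec:final}

In this section $\dim M\geq3$ and $\phi:M\to M'$ is an injective map such that
\begin{equation}\label{eq both}
x\sim y\quad\Longleftrightarrow\quad\phi(x)\sim\phi(y).
\end{equation}
For bijections between spaces of the same finite dimension, the conclusion we want is Alexandrov's theorem. Our map need not be onto and $M'$ may be larger than $M$, so we give a proof. It follows the classical method of von Staud and Darboux.

Each null line $\ell\subset M$ is mapped into a unique null line of $M'$. After choosing affine parameters on both lines, $\phi|_\ell$ becomes an injective function $f_\ell:\RR\to\RR$. We let $\PGL_2(\RR)$ act on $\RR\cup\{\infty\}$ by M\"obius transformations.

\begin{lemma}\label{l transfer}
Let $\ell_1,\ell_2\subset M$ be null lines and $m\in\PGL_2(\RR)$. Suppose that the points of $\ell_1$ and $\ell_2$ with parameters $t_1$ and $t_2$ are coherent exactly when $t_2=m(t_1)$. Then there is $m'\in\PGL_2(\RR)$ such that $f_{\ell_2}(m(t))=m'(f_{\ell_1}(t))$ for every $t\in\RR$ with $m(t)\neq\infty$.
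\end{lemma}

\begin{proof}
The two image lines have null directions, so coherence of their points with parameters $\sigma$ and $\tau$ is expressed by an equation
$$\alpha\sigma\tau+\beta\sigma+\gamma\tau+\delta=0.$$
By \eqref{eq both} this equation is not trivial. It has the infinitely many solutions $(f_{\ell_1}(t),f_{\ell_2}(m(t)))$, no two of which share a coordinate. If $\alpha\delta=\beta\gamma$, all solutions would lie on one horizontal and one vertical line. Hence $\alpha\delta\neq\beta\gamma$, and the equation defines a M\"obius transformation $\tau=m'(\sigma)$.
\end{proof}

\begin{lemma}\label{l affine}
The map $\phi$ is affine on every null line.
\end{lemma}

\begin{proof}
We may assume that the line is $\ell=\RR u$. Choose a null vector $\tilde u$ with $\langle u,\tilde u\rangle=-\frac12$, and a vector $w$ orthogonal to both with $q(w)=1$. We work in the three-dimensional space they span, writing $(t,r,y)=tu+r\tilde u+yw$, so that $q=y^2-tr$. Put $f=f_\ell$.

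The null lines $\ell_{r,y}=\{(t,r,y):t\in\RR\}$ are parallel to $\ell=\ell_{0,0}$. For $r\neq r'$, coherence between $\ell_{r,y}$ and $\ell_{r',y'}$ is the translation $t'=t+(y'-y)^2/(r'-r)$. Along the cycle $\ell_{0,0},\ell_{1,y},\ell_{2,0},\ell_{0,0}$ these translations add up to $2y^2$. By Lemma~\ref{l transfer}, and by passing to inverses, for each $a\in\RR$ there is $T_a\in\PGL_2(\RR)$ with
\begin{equation}\label{eq translation}
f(t+a)=T_a(f(t))\qquad(t\in\RR).
\end{equation}

Let $\Gamma$ be the set of all $m\in\PGL_2(\RR)$ for which some $m'\in\PGL_2(\RR)$ satisfies $f(m(t))=m'(f(t))$ for all but finitely many $t$. Since $f$ is injective, $\Gamma$ is a group and $m\mapsto m'$ is a well-defined injective homomorphism. By \eqref{eq translation}, $\Gamma$ contains the translations. The analogue of \eqref{eq translation} holds on the null line $\{(0,r,1):r\in\RR\}$ as well, and coherence between this line and $\ell$ is given by $r=-1/t$. By Lemma~\ref{l transfer}, $\Gamma$ therefore contains the maps $t\mapsto t/(1-at)$. These two families generate $\operatorname{PSL}_2(\RR)$, so $\Gamma$ contains $t\mapsto\lambda t$ for every $\lambda>0$. Its image $D_\lambda$ under the homomorphism satisfies
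\begin{equation}\label{eq dilation}
D_\lambda T_aD_\lambda^{-1}=T_{\lambda a}.
\end{equation}

In particular, $T_1$ has infinite order and is conjugate to its square. If $T_1$ were not parabolic, its multiplier $k\in\mathbb C\setminus\{0\}$ would satisfy $k^2\in\{k,k^{-1}\}$, and $T_1$ would have finite order. So $T_1$ is parabolic. Choose $\mu\in\PGL_2(\RR)$ sending its fixed point to $\infty$. Replace $f$ by $g=\mu\circ f$, and conjugate all $T_a$ and $D_\lambda$ by $\mu$ without changing their names. Now $T_1$ is a non-trivial translation, and so every $T_a$, which commutes with it, is a translation. By \eqref{eq translation} and injectivity, $g$ omits the value $\infty$. We may adjust $\mu$ so that $g(0)=0$. Then $T_a$ is the translation by $g(a)$, and $g$ is additive.

By \eqref{eq dilation}, $D_\lambda$ fixes $\infty$. It is thus an affine map, and its slope $k_\lambda$ satisfies $g(\lambda)=k_\lambda g(1)$. As $k_\lambda=k_{\sqrt\lambda}^2>0$, the additive function $g$ has constant sign on $(0,\infty)$, and hence it is linear. So $f=\mu^{-1}\circ g$ is a M\"obius transformation without real poles, that is, an affine function.
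\end{proof}

Together with Proposition~\ref{p dichotomy}, our last result completes the proof of Theorems~\ref{t main} and~\ref{t three}$(a)$.

\begin{proposition}\label{p final}
Let $\dim M\geq3$. Every injective map $\phi:M\to M'$ satisfying \eqref{eq both} is a similarity.
\end{proposition}

\begin{proof}
Let $x\in M$, and let $u,v$ be non-proportional null vectors. By Lemma~\ref{l affine}, $\phi(x+su+tv)$ is affine in each of $s$ and $t$. Hence
$$\phi(x+su+tv)=\phi(x)+sa+tb+st\,c$$
for some $a,b,c\in M'$. We have $q(a+tc)=q(b+sc)=0$ for all $s,t$. Thus $q$ vanishes at $a$, $b$ and $c$, and $c$ is orthogonal to $a$ and $b$. If $c\neq0$, then $a$ and $b$ are multiples of $c$, and $\phi(x+u+v)\sim\phi(x)$. This contradicts \eqref{eq both}, since $q(u+v)\neq0$. So $c=0$, that is,
$$\phi(x+u+v)-\phi(x+v)=\phi(x+u)-\phi(x).$$
By Lemma~\ref{l affine} this also holds for proportional $u$ and $v$. Every vector of $M$ is a finite sum of null vectors. It follows that $L=\phi-\phi(0)$ is additive. Being homogeneous on null vectors, it is linear.

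For each unit vector $w\in H$ we have $q(Le\pm Lw)=0$. Hence $\langle Le,Lw\rangle=0$ and $q(Lw)=-q(Le)$. With $\lambda=-q(Le)$ we obtain $q(Lx)=\lambda q(x)$ for all $x\in M$. By \eqref{eq both}, $\lambda\neq0$. Finally, $\lambda<0$ is impossible, because $\dim H\geq2$ and $q$ is not negative definite on any plane of $M'$.
\end{proof}

\end{document}
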